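# Asymptotic Equivalence of the β-Model on Sparse Graphs and Independent Sequence Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the β-model on sparse graphs, with all $n$ vertex parameters unknown, is asymptotically equivalent in the sense of Le Cam to an experiment with $n$ independent observations. For bounded heterogeneity and known average degree $\lambda$, the graph is equivalent to independent degrees if and only if $1\ll\lambda\ll n$. It is equivalent to the Poisson sequence model whose means are the expected degrees if and only if $1\ll\lambda\ll\sqrt n$. For unknown $\lambda$, the equivalences hold once a single independent edge count is added to the graph. The positive results are non-asymptotic, require no sparsity or smoothness of the parameter, and allow power-law degrees of finite variance. They reduce every decision problem with bounded loss to one about independent counts. The main ingredient is a total variation version of the McKay–Wormald degree model for inhomogeneous graphs, which we obtain from a weighted switching and a Poincaré inequality.

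*AMS subject classifications:* 62B15, 05C80, 62G10.

*Keywords:* Asymptotic equivalence, Beta model, Degree sequence, Poisson sequence model, Sparse random graphs.

## 1. Introduction

The vertices of an observed network usually differ widely in their tendency to form edges. The β-model is the basic statistical description of this fact. It has one parameter per vertex, and its sufficient statistic is the degree sequence. Any two degrees share a potential edge, so they are dependent, and the theory of the model has been built one problem at a time, each with its own treatment of this dependence.

Mukherjee, Mukherjee and Sen (2018) determined sharp thresholds for detecting a few unusually attractive vertices. Their thresholds agree with those for independent observations, and much of their proof goes into controlling the error in a reduction to independent binomials. They ask whether the picture persists for other inferential questions.

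In this paper we show that the agreement is a property of the model itself. A sparse graph can be converted into a vector of independent counts, and back, by explicit randomizations that do not depend on the parameter. Testing, estimation, selection and ranking therefore have the same asymptotic risks in the two experiments. We also determine exactly the range of densities in which this is true.

### 1.1 Framework

We observe a graph on $[n]$ with adjacency matrix $(Y_{ij})$. For $\beta\in\mathbb R^n$ put $w_i=e^{\beta_i}$. The edges are independent, with probabilities
$$p_{ij}=\frac{w_iw_j}{1+w_iw_j},\qquad q_{ij}=1-p_{ij}.\tag{1.1}$$
The probability of a graph with degrees $d=(d_1,\dots,d_n)$ is proportional to $\prod_iw_i^{d_i}$. Hence, given $d$, the graph is uniform. We write
$$\mu_i=\mathbb Ed_i,\quad v_i=\operatorname{Var}d_i,\quad\lambda=\frac1n\sum_i\mu_i,\quad W=\sum_iw_i,\quad\bar w=\frac Wn,\quad\varepsilon=\max_iw_i.$$
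Our structural assumption is that, for a constant $\kappa\ge1$,
$$\min_iw_i\ge\bar w/\kappa,\qquad\frac1n\sum_iw_i^2\le\kappa\bar w^2.\tag{1.2}$$
This holds when the differences $\beta_i-\beta_j$ are bounded, and then $\varepsilon^2\asymp\lambda/n$ for $\lambda=o(n)$. It also holds for power laws $w_i\propto i^{-1/(\tau-1)}$ with $\tau>3$.

Let $\mathcal E=(P_\beta)$ and $\mathcal F=(P'_\beta)$ be experiments with parameter set $\Theta$. The deficiency of $\mathcal E$ with respect to $\mathcal F$ is $\inf_K\sup_{\beta\in\Theta}\mathrm{TV}(P_\beta K,P'_\beta)$, the infimum being over Markov kernels. The Le Cam distance $\Delta(\mathcal E,\mathcal F)$ is the larger of the two deficiencies. For every loss with values in $[0,1]$, the minimax risks of $\mathcal E$ and $\mathcal F$ differ by at most $\Delta(\mathcal E,\mathcal F)$, and so do the Bayes risks under every prior (Le Cam, 1986). The experiments are *asymptotically equivalent* if $\Delta\to0$.

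### 1.2 Background on the β-model and on degree sequences

The model descends from Holland and Leinhardt (1981). Maximum likelihood was studied by Chatterjee, Diaconis and Sly (2011), Rinaldo, Petrović and Fienberg (2013) and Yan and Xu (2013). For estimation in sparse graphs, see Chen, Kato and Leng (2021) and Feng, Jin, Tian and Yan (2026). Each of these works concerns a particular inferential task. Asymptotic equivalence is classical for smooth nonparametric models (Brown and Low, 1996; Nussbaum, 1996), but we know of no such theorem for the β-model.

For Erdős–Rényi graphs, McKay and Wormald (1997) proposed to model the degrees by independent binomials conditioned on their sum. Liebenau and Wormald (2024) justified this at the last remaining densities by counting graphs with nearly regular degrees. For irregular degrees there are counting formulas in the dense case (Barvinok and Hartigan, 2013) and in very sparse heavy-tailed cases (Gao and Wormald, 2016). The most general formula that we know is that of Isaev and McKay (2025). It is a cumulant expansion, valid for bounded $\beta_i-\beta_j$ and average degree at least a power of $n$. These formulas are pointwise, and in that respect finer than our Theorem 3.1, but we do not use them.

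Britton, Deijfen and Martin-Löf (2006) showed that any fixed number of degrees in (1.1) are asymptotically independent when $\lambda$ is bounded. Janson (2010) compared the laws of random graphs edge by edge. His criterion places (1.1) close to the model of Norros and Reittu (2006) when $\sum p_{ij}^3\to0$, which for bounded heterogeneity means $\lambda\ll n^{1/3}$.

### Notation

We write $|x|=\sum_ix_i$, and $\mathbf e_i$ for the unit vectors. The symbols $\lesssim$, $\asymp$, $O(\cdot)$, $C$ and $c$ involve positive constants depending only on $\kappa$ and on the order $p$ of any norm $\|\cdot\|_p$ that appears. We write $a\ll b$ if $a/b\to0$. The standard normal density and distribution function are $\phi$ and $\Phi$.

## 2. Experiments and randomizations

Let $M$ be the number of edges, $P$ the law of $d$, and $\pi_i$ the law of $d_i$. Let $\Pi=\bigotimes_i\pi_i$, and let $\Pi_t$ be $\Pi$ conditioned on total $t$. We compare four experiments.

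**The graph, $\mathcal G$.** We observe one graph from (1.1).

**The graph with an extra count, $\mathcal G^+$.** We also observe an independent copy $M'$ of $M$.

**Independent degrees, $\mathcal I$.** We observe $X\sim\Pi$.

**The Poisson sequence, $\mathcal S$.** We observe independent $X_i\sim\mathrm{Poisson}(\mu_i)$.

The extra count has a simple purpose. The total $|d|=2M$ has twice the variance of $|X|$ under $\Pi$. In contrast, $M+M'$ has exactly the law of $|X|$, since both are sums of independent Bernoulli variables in which each $p_{ij}$, $i<j$, occurs twice.

The randomizations are as follows.

**Resizing $x\in\mathbb Z_+^n$ to total $t$.** While $|x|>t$, choose $i$ with probability $x_i/|x|$ and lower $x_i$ by one. While $|x|<t$, choose $i$ with probability $(x_i+1)/(|x|+n)$ and raise $x_i$ by one.

**From $\mathcal G^+$ to $\mathcal I$.** Resize $d$ to total $M+M'$.

**From $\mathcal I$ to $\mathcal G^+$.** Draw $m\sim\mathrm{Bin}(|X|,1/2)$ and put $m'=|X|-m$. Resize $X$ to total $2m$. Return $m'$ together with a uniformly random graph having the resulting degrees, or the empty graph if there is none.

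Resizing is in the spirit of Poissonization (Low and Zhou, 2007) and of sample amplification (Axelrod, Garg, Sharan and Valiant, 2020).

## 3. Main results

Our first theorem says that the total carries all the dependence among the degrees. Define
$$Q=\sum_t\mathbb P(2M=t)\,\Pi_t.$$

**Theorem 3.1.** *Under (1.2),* $\ \mathrm{TV}(P,Q)\le C(\varepsilon+e^{-c\lambda})$.

The central result is the following.

**Theorem 3.2.** *Let $\Theta\subset\mathbb R^n$ be any set of vectors satisfying (1.2).*

**i.** *We have*
$$\Delta(\mathcal G^+,\mathcal I)\le C\sup_\Theta\Big(\varepsilon+\frac1{\sqrt\lambda}\Big),\qquad\Delta(\mathcal G^+,\mathcal S)\le C\sup_\Theta\Big(\varepsilon+\frac1{\sqrt\lambda}+\frac\lambda{\sqrt n}\Big).$$

**ii.** *If $\lambda$ is constant on $\Theta$, the same bounds hold with $\mathcal G$ in place of $\mathcal G^+$.*

The equivalence is global: $\Theta$ may have full dimension, and no localization is needed. The next theorem shows that the conditions on the density cannot be relaxed.

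**Theorem 3.3.** *Let $1\le\lambda=\lambda_n\le n/2$. Let $\Theta$ consist of all $\beta$ with average expected degree $\lambda$ and $\max_{i,j}|\beta_i-\beta_j|\le1$.*

**i.** *$\Delta(\mathcal G,\mathcal I)\to0$ if and only if $1\ll\lambda\ll n$.*

**ii.** *$\Delta(\mathcal G,\mathcal S)\to0$ if and only if $1\ll\lambda\ll\sqrt n$.*

**iii.** *If $n^{1/3}\ll\lambda\ll n$, then $\Delta(\mathcal G,\mathcal S)\asymp\min\{1,\lambda/\sqrt n\}$.*

Mukherjee, Mukherjee and Sen (2018) use a variant of (1.1) in which the degrees are not sufficient. Its edge probabilities are
$$\frac\ell n f(b_i+b_j),\qquad f(x)=\frac{e^x}{1+e^x},\qquad b\in[0,\infty)^n,\tag{3.1}$$
with $\ell$ known. For this model we obtain a sequence experiment in which each observation depends only on its own parameter.

**Theorem 3.4.** *Let $1\ll\ell\ll n$, and take the parameter set $\{b:\sum_i\tanh b_i\le r_n\}$. The graph (3.1) is asymptotically equivalent to independent observations*
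$$X_i\sim\mathrm{Bin}\big(n-1,\ell f(b_i)/n\big),\qquad i\in[n],$$
*if and only if $r_n\sqrt{\ell/n}\to0$.*

**Remark 1.** For $s$ signals of size $A$ the condition reads $s\tanh(A)\sqrt{\ell/n}\to0$. This is the region in which the Total Degree Test of Mukherjee, Mukherjee and Sen is powerless, and it contains the alternatives used in their lower bounds. Theorem 3.4 thus explains why their thresholds resemble those for binomial sequences (Mukherjee, Pillai and Lin, 2015). On this region the agreement extends to exact limiting powers, and to other problems such as subset selection.

As an application of the global equivalence, we solve the detection problem for an arbitrary heterogeneous null and an arbitrary alternative with independent vertex effects.

**Corollary 3.5.** *Let $1\ll\lambda_n\ll\sqrt n$, fix $K>1$, and let $F_n^0,F_n^1$ be distributions on $[\lambda_n/K,K\lambda_n]$. Under $H_j$, draw $\mu_1,\dots,\mu_n$ independently from $F_n^j$, and observe only a graph from the β-model with these expected degrees. Let $h_n$ be the Hellinger distance between the two mixed Poisson laws $\int\mathrm{Poisson}(\mu)\,dF_n^j(\mu)$.*

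**i.** *A test whose sum of error probabilities tends to $0$ exists if and only if $nh_n^2\to\infty$.*

**ii.** *If $nh_n^2\to0$, then every sequence of tests has sum of error probabilities tending to $1$.*

## 4. Discussion

Theorem 3.2 makes the theory of Poisson means available for networks. This includes sparse detection (Arias-Castro and Wang, 2015), estimation of mixing distributions and compound decision problems. The usual limits of asymptotic equivalence apply: unbounded losses and very small error probabilities need separate arguments.

Several questions remain. For dense heterogeneous graphs Theorem 3.3 rules out $\mathcal I$, and we do not identify a replacement. Theorem 3.4 does not cover $\ell\asymp n$, which Mukherjee, Mukherjee and Sen do treat for detection. We have not determined the exact order of $\Delta(\mathcal G,\mathcal S)$ for $1\ll\lambda\lesssim n^{1/3}$, and (1.2) excludes degree distributions of infinite variance.

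## 5. Proofs of main results

### 5.1 Some properties of Bernoulli sums

**Lemma 5.1.** *Let $S=\sum_kc_k\xi_k$, where the $\xi_k$ are independent Bernoulli variables and $0\le c_k\le2$. Let $m=\mathbb ES$.*

*(a) For each fixed $p$, $\|S-m\|_p\lesssim1+\sqrt m$ and $\|(S+1)^{-1}\|_p\lesssim(m+1)^{-1}$. Moreover, $\mathbb E(S+1)^{-1}=(m+1)^{-1}+O((m+1)^{-2})$.*

*(b) If all $c_k=1$ and $\sigma^2=\operatorname{Var}S>0$, then $\sigma\,\mathbb P(S=t)=\phi((t-m)/\sigma)+O(1/\sigma)$, uniformly in integers $t$.*

The norm bounds follow from Bernstein's inequality. The expansion follows from them and from
$$\frac1{S+1}=\frac1{m+1}-\frac{S-m}{(m+1)^2}+\frac{(S-m)^2}{(m+1)^2(S+1)}.$$
Part (b) is Platonov's local limit theorem; see Pitman (1997).

The next lemma uses the classical Charlier and Krawtchouk expansions (Shorgin, 1977; Roos, 2000).

**Lemma 5.2.** *Let $\pi$ be the law of a sum of $N$ independent Bernoulli variables with means $p_k$, and let $\mu=\sum_kp_k$.*

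*(a) If $\theta=\sum_kp_k^2/\mu\le1/4$, the density of $\pi$ with respect to $\mathrm{Poisson}(\mu)$ is*
$$1-\frac\theta2\cdot\frac{(x-\mu)^2-x}\mu+O(\theta^{3/2}),$$
*with the error measured in $L^2(\mathrm{Poisson}(\mu))$. In particular, $\chi^2(\pi,\mathrm{Poisson}(\mu))\lesssim\theta^2$.*

*(b) For $p\in(0,1)$ put $\zeta=(\sum_k|p_k-p|)^2/(Np(1-p))$. Then $\chi^2(\pi,\mathrm{Bin}(N,p))\le\exp(e\zeta)-1$.*

*Proof.* (a) Write $\prod_k(1+p_ku)e^{-p_ku}=\sum_ja_ju^j$, so that $a_0=1$, $a_1=0$ and $a_2=-\theta\mu/2$. Since $|(1+z)e^{-z}|\le e^{|z|^2/2}$, Cauchy's estimate gives $|a_j|\le(e\theta\mu/j)^{j/2}$.

The Charlier polynomials, normalized by $\mathbb E[C_j(X)(1+u)^X]=u^je^{\mu u}$ for $X\sim\mathrm{Poisson}(\mu)$, are orthogonal with squared norms $j!/\mu^j$. Also $C_2(x)=((x-\mu)^2-x)/\mu^2$. The density equals $\sum_ja_jC_j$, and its $j$th term has squared norm at most $(e\theta)^j$.

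(b) Permute the $N$ Bernoulli variables at random, and expand their density with respect to $\mathrm{Bernoulli}(p)^{\otimes N}$ in products of centered coordinates. This gives
$$\chi^2=\sum_{j\ge1}\frac{E_j^2}{\binom Nj(p(1-p))^j},$$
where $E_j$ is the $j$th elementary symmetric function of the numbers $p_k-p$. Now use $|E_j|\le(\sum_k|p_k-p|)^j/j!$, $\binom Nj\ge(N/j)^j$ and $j^j\le e^jj!$. ∎

### 5.2 Proof of Theorem 3.1

We may assume that $\lambda\ge1$ and that $\varepsilon\le\varepsilon_0$ for a small $\varepsilon_0=\varepsilon_0(\kappa)$. Then $W^2\ge n\lambda\ge n$, so $\varepsilon\ge\bar w\ge n^{-1/2}$ and $n$ is large. Put $\eta=\varepsilon/W$. From (1.1) and (1.2),
$$\frac1n\le\eta\le\varepsilon^2,\qquad(1-3\varepsilon^2)w_iW\le v_i\le\mu_i\le w_iW,\qquad\lambda\asymp\bar wW\lesssim\mu_i,\qquad\sum_kw_k^2\lesssim\lambda.\tag{5.1}$$
These relations will be used without comment.

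For $0\le a\le n-1$ define
$$s_i(a)=\frac{\pi_i(a-1)}{\pi_i(a)},\qquad b_i(a)=\frac{(a+1)\pi_i(a+1)}{\pi_i(a)},\qquad s_i^0(a)=1+\frac{a-\mu_i}{v_i}.$$
Counting the ways of adding one edge at $i$ gives
$$b_i(a)=\mathbb E\Big[\sum_{k\ne i}(1-Y_{ik})w_iw_k\ \Big|\ d_i=a\Big]\le w_iW.\tag{5.2}$$

**Lemma 5.3.** $\ \|s_i(d_i)-s_i^0(d_i)\|_4\lesssim\eta$.

Let $L=\{j:w_j\le2\bar w\}$, so that $|L|\ge n/2$. For $x\in\{0,\dots,n-1\}^n$ put
$$\Gamma(x)=\frac1{|L|}\sum_{j\in L}\frac{(x_j+1)P(x+\mathbf e_j)}{\mu_j}.$$
The next proposition says that $P(x+\mathbf e_i)s_i(x_i+1)$ is close to $\Gamma(x)$, which does not depend on $i$. It is the main technical step. It is proved in Appendix A, together with Lemma 5.3.

**Proposition 5.4.** *For each $i$ there are a function $T_i\ge0$ of the graph and a function $R_i\ge0$ such that*
$$\Gamma(x)=\mathbb E[T_i;\,d=x+\mathbf e_i]+R_i(x),\tag{5.3}$$
$$\sum_xR_i(x)\lesssim w_i\bar we^{-c\lambda}+e^{-c\sqrt n},\qquad\mathbb E\,\frac{(T_i-s_i(d_i))^2}{d_i+1}\lesssim\frac{\eta^2}{\mu_i}.\tag{5.4}$$

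We combine this with a Poincaré inequality, following the approach to Poisson approximation of Kontoyiannis, Harremoës and Johnson (2005). Let $\mathsf S$ be a random $t$-subset of a finite set, chosen with probability proportional to a product of positive weights. Let $\mathsf S'$ be obtained by deleting a uniformly chosen element. The law of $\mathsf S$ is strongly log-concave, so by Theorem 1.1 of Anari, Liu, Oveis Gharan and Vinzant (2024) its down-up walk has spectral gap at least $1/t$. That is, for every function $F$,
$$\operatorname{Var}F(\mathsf S)\le t\,\mathbb E\operatorname{Var}(F(\mathsf S)\mid\mathsf S').$$

Apply this to the ordered pairs $(i,k)$, $i\ne k$, with weights $w_iw_k$. The row counts of $\mathsf S$ have law $\Pi_t$. The probability that $\mathsf S'$ has row counts $x$ and that the deleted pair lies in row $i$ is $(x_i+1)\Pi_t(x+\mathbf e_i)/t$. Hence, for all functions $F$ and $\tilde F$,
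$$\operatorname{Var}_{\Pi_t}F\le\sum_{|x|=t-1}\sum_i(x_i+1)\Pi_t(x+\mathbf e_i)\big(F(x+\mathbf e_i)-\tilde F(x)\big)^2.$$

Take $F=\sqrt{P/\Pi}$ and $\tilde F=\sqrt{\Gamma/\Pi}$, and multiply by $\Pi(|X|=t)$. Let $P_t$ be the law of $d$ given $|d|=t$. The left side becomes
$$\mathbb P(|d|=t)\Big(1-\Big(\sum\sqrt{P_t\Pi_t}\Big)^2\Big)\ge\mathbb P(|d|=t)\,\mathrm{TV}(P_t,\Pi_t)^2.$$
Summing over $t$ and using Jensen's inequality, we obtain
$$\mathrm{TV}(P,Q)^2\le\sum_i\sum_x\Big(\sqrt{(x_i+1)P(x+\mathbf e_i)}-\sqrt{b_i(x_i)\Gamma(x)}\Big)^2.\tag{5.5}$$

Terms with $x_i=n-1$ vanish. For the others, $x_i+1=b_i(x_i)s_i(x_i+1)$. By (5.3) and the triangle inequality in $L^2$, such a term is at most
$$2b_i(x_i)\,\mathbb E\Big[\big(\sqrt{s_i(d_i)}-\sqrt{T_i}\big)^2;\,d=x+\mathbf e_i\Big]+2b_i(x_i)R_i(x).$$
We use $(\sqrt s-\sqrt T)^2\le(s-T)^2/s$, together with $1/s_i(d_i)=b_i(d_i-1)/d_i$, (5.2) and (5.4). This yields
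$$\mathrm{TV}(P,Q)^2\lesssim\sum_i\mu_i^2\cdot\frac{\eta^2}{\mu_i}+\sum_iw_iW\big(w_i\bar we^{-c\lambda}+e^{-c\sqrt n}\big)\lesssim\varepsilon^2+\lambda^2e^{-c\lambda}.$$
The theorem follows after decreasing $c$. ∎

### 5.3 Proof of Theorem 3.2

Put $\delta=\varepsilon+\lambda^{-1/2}$. We may assume that $\lambda\ge2$ and $\varepsilon\le\varepsilon_0/2$ throughout $\Theta$.

**Lemma 5.5.** *Let $t,t'$ be integers in $[n\lambda/2,2n\lambda]$. If a vector with law $\Pi_t$ is resized to total $t'$, the law of the result is within total variation distance $C|t-t'|\delta/W$ of $\Pi_{t'}$.*

*Proof.* Markov kernels contract total variation. It therefore suffices to show, for $t$ in the stated range, that one step from a neighbouring total in that range produces $\Pi_t$ up to an error $O(\delta/W)$.

The measures $\Pi_t$ do not change when all $w_i$ are multiplied by a common factor. By (5.1), some factor in $[1/2,2]$ makes the expected total equal to $t$. It preserves (1.2), and changes $\varepsilon$, $\lambda$ and $W$ by bounded factors. So we may assume that $n\lambda=t$.

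By Lemma 5.1(b), $\Pi(|X|=t)\gtrsim1/W$. Split $[n]$ into two groups, each with $\sum v_i\gtrsim W^2$. The sum over either group has point probabilities $O(1/W)$. So the joint law of the other group under $\Pi_t$ is at most a constant times its law under $\Pi$. Consequently, for $F=\sum_if_i(X_i)$,
$$\mathbb E_{\Pi_t}|F-\mathbb E_\Pi F|\lesssim(\operatorname{Var}_\Pi F)^{1/2}.$$
A probability measure whose density with respect to $\Pi_t$ is proportional to $F\ge0$ lies within $\mathbb E_{\Pi_t}|F-y|/y$ of $\Pi_t$, for any $y>0$. Its distance from $\Pi_t$ is therefore
$$\lesssim(\operatorname{Var}_\Pi F)^{1/2}/\mathbb E_\Pi F.\tag{5.6}$$

*A step down.* Starting from $\Pi_{t+1}$, the resulting density is proportional to $F=\sum_ib_i(x_i)$. By (5.2), $\mathbb E_\Pi F=n\lambda$ and
$$\operatorname{Var}_\Pi F\le\sum_i\sum_{k\ne i}(w_iw_k)^2p_{ik}\le\varepsilon^4W^2.$$
Thus (5.6) is $O(\varepsilon^2/W)$.

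*A step up.* The step leaves $\{0,\dots,n-1\}^n$ with probability at most $\Pi_{t-1}(\max_iX_i=n-1)$. Rescaling at $t-1$ shows that this is $O(Wn2^{-n})$, which is negligible.

On the remaining event, the density is proportional to $\sum_ix_is_i(x_i)$. Write $r_i=s_i-s_i^0$. Since $\sum_ix_i=t=\sum_i\mu_i$, this sum agrees on $\{|x|=t\}$ with
$$F=t+\sum_i\Big[\Big(\frac{\mu_i}{v_i}-1\Big)(x_i-\mu_i)+\frac{(x_i-\mu_i)^2}{v_i}+x_ir_i(x_i)\Big].$$
By Lemmas 5.1 and 5.3, the $i$th bracket has mean $1+O(\eta\mu_i)$ and variance $O(\varepsilon^4\mu_i+1+\eta^2\mu_i^2)$. Here $\eta\mu_i\le\varepsilon^2$. Hence $\mathbb E_\Pi F\gtrsim W^2$ and $\operatorname{Var}_\Pi F\lesssim\varepsilon^4W^2+n$. Thus (5.6) is $O((\varepsilon^2+\lambda^{-1/2})/W)$. ∎

*Proof of Theorem 3.2.* We have $\mathbb E|M-M'|\lesssim W$. By Chebyshev's inequality, $2M$ and $M+M'$ both lie in $[n\lambda/2,2n\lambda]$ except with probability $O(W^{-2})=O(\delta)$.

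Consider the randomization from $\mathcal G^+$ to $\mathcal I$. By Theorem 3.1, at a cost $O(\delta)$ we may suppose that $d$ has law $\Pi_{2M}$ given $(M,M')$. By Lemma 5.5, the output is then within $O(\delta)$ of the mixture $\mathbb E\,\Pi_{M+M'}$. This mixture is exactly $\Pi$.

Consider the reverse randomization. By Lemma 5.2(a), the law of $M$ is within $O(\varepsilon^2)$ of $\mathrm{Poisson}(n\lambda/2)$, and that of $|X|$ is within $O(\varepsilon^2)$ of $\mathrm{Poisson}(n\lambda)$. Binomial splitting of the latter gives two independent copies of the former. So the law of $(m,m')$ is within $O(\varepsilon^2)$ of that of $(M,M')$.

Given $(m,m')$, the vector $X$ has law $\Pi_{m+m'}$. By Lemma 5.5 and Theorem 3.1, the resized vector and $m'$ have joint law within $O(\delta)$ of that of $(d,M')$. The last step samples the true conditional law of the graph given $d$. This proves the bound on $\Delta(\mathcal G^+,\mathcal I)$.

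Next, $\theta_i=\sum_kp_{ik}^2/\mu_i\lesssim w_i\bar w$, so $\sum_i\theta_i^2\lesssim\lambda\bar w^2\asymp\lambda^2/n$. Lemma 5.2(a) and subadditivity of squared Hellinger distance give
$$\mathrm{TV}\Big(\Pi,\bigotimes_i\mathrm{Poisson}(\mu_i)\Big)\lesssim\lambda/\sqrt n.\tag{5.7}$$
This completes part i. For part ii, $M'$ can be simulated with error $O(\varepsilon^2)$ by drawing from $\mathrm{Poisson}(n\lambda/2)$. ∎

### 5.4 Proof of Theorem 3.3

Sufficiency in i and ii, and the upper bound in iii, follow from Theorem 3.2. For the lower bounds we pass to subsequences and distinguish three cases.

The first two cases use one Bayesian decision problem. For this way of disproving equivalence, see Brown and Zhang (1998) and Ray and Schmidt-Hieber (2018). Let $N=\lfloor n/2\rfloor$ and $a=1/(2\sqrt\lambda)$, and let $\sigma$ be uniform on $\{\pm1\}^N$. Put
$$\beta_{2j-1}=x+a\sigma_j,\qquad\beta_{2j}=x-a\sigma_j,$$
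and $\beta_n=x$ if $n$ is odd. The number $x$ is chosen to give average degree $\lambda$, and does not depend on $\sigma$. In each pair the expected degrees are $\mu_+>\mu_-$, in some order.

We estimate $\sigma$ with loss $\mathbf 1\{\mathrm{Err}>k\}$, where $\mathrm{Err}$ is the number of wrong signs. In $\mathcal G$ and in $\mathcal S$, the normalizing constant of the likelihood does not depend on $\sigma$, so the posterior is a product measure. In both experiments a Bayes rule therefore selects the larger count in each pair, with ties broken by fair coins. In $\mathcal S$ this rule has $\mathrm{Err}\sim\mathrm{Bin}(N,\alpha)$ for some $\alpha=\alpha_n$.

**Case I: $\lambda\to\lambda_0<\infty$.** By (5.7), it suffices to bound $\Delta(\mathcal G,\mathcal S)$ from below.

Form a multigraph with $\mathrm{Poisson}(W^2/2)$ edges, whose endpoints are independent with law $(w_i/W)$. The multiplicity of $ij$ is $\mathrm{Poisson}(w_iw_j)$. The multigraph can be coupled with (1.1) so that the expected number of differing edges is $O(\sum_{i,j}w_i^2w_j^2+\sum_iw_i^2)=O(1)$.

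Its number $T$ of endpoints satisfies $(T-W^2)/W\Rightarrow N(0,2)$. The same is true of a variable $T'$ that is Poisson with random mean $(W^2+W\xi)_+$, where $\xi$ is standard normal. Couple them so that $T-T'=o_P(\sqrt n)$. Adding or deleting one endpoint changes $\mathrm{Err}$ by at most one. So, up to $o_P(\sqrt n)$, we may compute $\mathrm{Err}$ from $T'$ independent endpoints.

Given $\xi$, these produce independent Poisson counts with means $(1+\xi/W)(\mu_i+O(1/n))$. Let $\alpha(\tau)$ be the error probability in one pair with Poisson means $\tau\mu_\pm$. Given the total $l$ of the pair, the error probability is non-increasing in $l$, and strictly smaller at $l=1$ than at $l=0$. Hence $\alpha'(1)$ converges to a strictly negative limit.

It follows that, in $\mathcal G$, the variable $(\mathrm{Err}-N\alpha)/\sqrt N$ is asymptotically centered normal with variance
$$\lim\Big[\alpha(1-\alpha)+\frac{\alpha'(1)^2}{2\lambda_0}\Big].$$
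In $\mathcal S$ the second term is absent. For $k=N\alpha+\sqrt N$ the two Bayes risks have different limits.

**Case II: $1\ll\lambda\ll n$.** Here $\mu_\pm\sim\lambda$ and $\mu_+-\mu_-\sim\sqrt\lambda$. The parameter $\theta$ of Lemma 5.2(a) is asymptotic to $\lambda/n$ at every vertex. In $\mathcal I$ the same rule has $\mathrm{Err}\sim\mathrm{Bin}(N,\tilde\alpha)$.

Apply Lemma 5.2(a) to both coordinates of a pair, and then the central limit theorem for the Poisson law. The second-order terms are bounded in $L^2$, so their expectations converge. With $Z_\pm$ independent standard normal variables, we get $\alpha\to\Phi(-1/\sqrt2)$ and
$$\alpha-\tilde\alpha=\frac\lambda{2n}\Big(\mathbb E\big[(Z_+^2+Z_-^2-2)\mathbf 1\{Z_+-Z_-<-1\}\big]+o(1)\Big).$$
The expectation equals $\phi(1/\sqrt2)/\sqrt2>0$.

Take $k=N\alpha$. By the Berry–Esseen theorem, the Bayes risk is $1/2+O(n^{-1/2})$ in $\mathcal S$, and at most $\Phi(-c\lambda/\sqrt n)+O(n^{-1/2})$ in $\mathcal I$. Together with Theorem 3.2, this gives
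$$\Delta(\mathcal G,\mathcal S)\ge c\min\{1,\lambda/\sqrt n\}-C\big(\lambda^{-1/2}+\sqrt{\lambda/n}\big).$$
This proves iii, and necessity in ii for $\lambda\ll n$.

**Case III: $\lambda/n$ has a positive limit.** Divide $[n]$ into two halves, of sizes $N+O(1)$. Let $\beta_i=x(s)+s$ on the first and $\beta_i=x(s)-s$ on the second, for $s\in[\frac14,\frac14+\frac1n]$. Here $x(s)$ keeps the average degree at $\lambda$. It is bounded, and implicit differentiation gives $|x'|\le1$.

Along a further subsequence, the edge variances within the first half, within the second half and between the halves converge to positive numbers $A,B,D$. We have $D^2>AB$, because $(1+u^2)(1+u'^2)>(1+uu')^2$ for $u\ne u'$.

The two block sums of degrees are sufficient for $s$. Their covariance matrix is $N^2(\Sigma+o(1))$, where
$$\Sigma=\begin{pmatrix}2A+D&D\\D&2B+D\end{pmatrix}.$$
The derivative of their mean is this covariance matrix applied to $(x'+1,x'-1)$, and its two entries sum to zero. So it equals $N^2(y+o(1))(1,-1)$ for some $y\ne0$. The Fisher information in $\mathcal G$ is therefore asymptotic to
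$$J_{\mathcal G}=N^2y^2\,\frac{A+B+2D}{2AB+AD+BD}.$$

In $\mathcal I$, each coordinate has a law $\pi$ of the form $\mathrm{Bin}(N_1,p_1)*\mathrm{Bin}(N_2,p_2)$. Let $\partial_j$ denote differentiation in $p_j$, and put $U_j=\partial_j\pi/(N_j\pi)$. Generating functions show that
$$U_1-U_2=\frac{p_2-p_1}{N_1N_2}\cdot\frac{\partial_1\partial_2\pi}\pi.$$
The last ratio is the conditional expectation of the product of the two binomial scores. So $\|U_1-U_2\|_2=O(1/n)$.

The score for $s$ is $\sum_jN_jp_j'U_j$, while $X_i-\mu_i=\sum_jN_jp_j(1-p_j)U_j$. Hence the score equals $(\mu_i'/v_i)(X_i-\mu_i)+O(1)$ in $L^2$. The total information in $\mathcal I$ is thus asymptotic to $\sum_i\mu_i'^2/v_i$, and so to
$$J_{\mathcal I}=N^2y^2\,\frac{A+B+2D}{D^2+AB+AD+BD}<J_{\mathcal G}.$$
The information in $\mathcal S$ is $\sum_i\mu_i'^2/\mu_i$, which is smaller still.

Now consider the Hellinger affinity between the two endpoints of the path. In $\mathcal G$, a product over edges shows that it is $\exp(-J_{\mathcal G}/(8n^2))+o(1)$. In $\mathcal I$ and $\mathcal S$, we bound the Hellinger distance in each coordinate by the length of the path. This shows that the affinity is at least $\exp(-J_{\mathcal I}/(8n^2))-o(1)$.

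Affinity cannot decrease under a kernel, and it is uniformly continuous in total variation. So neither experiment is asymptotically equivalent to $\mathcal G$. ∎

### 5.5 Proof of Theorem 3.4

*Sufficiency.* Put $\tau_i=\tanh b_i$. Let $G(x)$ be the log-odds of the probability $\ell f(x)/n$. For $x\ge0$ we have $|G'(x)|+|G''(x)|\lesssim e^{-x}$. Since $1-e^{-x}\le\tanh x$,
$$|G(b_j)-G(0)|\lesssim\tau_j,\qquad|G(b_i+b_j)-G(b_i)-G(b_j)+G(0)|\lesssim\tau_i\tau_j.$$
Define $\beta_i=G(b_i)-G(0)/2$. The squared Hellinger distance between (3.1) and (1.1) is at most
$$C\frac\ell n\sum_{i,j}\tau_i^2\tau_j^2\lesssim\frac{\ell r_n^2}n\to0.$$

These vectors $\beta$ satisfy (1.2) with an absolute constant, and have $\varepsilon\asymp\sqrt{\ell/n}$ and $\lambda\asymp\ell$. By Theorem 3.2, $\Delta(\mathcal G^+,\mathcal I)\to0$. Moreover,
$$p_{ij}=\frac\ell nf(b_i)(1+O(\tau_j)).$$
Hence $\mathbb EM=(n-1)\ell/4+O(\ell r_n)$. So $M'$ can be simulated from $\mathrm{Poisson}((n-1)\ell/4)$ with error $O(\ell/n+r_n\sqrt{\ell/n})$.

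Finally, Lemma 5.2(b) gives $\chi^2\big(\pi_i,\mathrm{Bin}(n-1,\ell f(b_i)/n)\big)\lesssim\ell r_n^2/n^2$. The sum of these bounds over $i$ tends to zero.

*Necessity.* Suppose that $r_n\sqrt{\ell/n}\ge y>0$ along a subsequence. Compare $b=0$ with the constant vector whose entries $a$ satisfy $\tanh a=y/\sqrt{n\ell}$.

The graph consists of $\binom n2$ Bernoulli variables, whose mean $\ell/(2n)$ changes by the relative amount $a(1+o(1))$. The affinity tends to $e^{-y^2/32}$. The sequence is equivalent to $n(n-1)$ such variables, with relative change $a(1+o(1))/2$. Its affinity tends to $e^{-y^2/64}$. As in Case III above, this rules out equivalence. ∎

### 5.6 Proof of Corollary 3.5

We first check that the model is well defined. Let $\nu\in[\lambda_n/K,K\lambda_n]^n$. For $u\in[1,2]^n$ put $w_i=\nu_iu_i/(\sum_j\nu_ju_j)^{1/2}$, so that $w_iW=\nu_iu_i$. For large $n$, the continuous map $u\mapsto(w_iW/\mu_i)_i$ sends $[1,2]^n$ into itself.

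At a fixed point, $\mu=\nu$. The resulting $\beta$ satisfies (1.2) with $\kappa=\kappa(K)$, and has $\varepsilon=O(\sqrt{\lambda_n/n})$. It is unique, since the mean map of a minimal exponential family is injective.

In $\mathcal S$ the observations are i.i.d. mixed Poisson variables, and both assertions are the standard Hellinger criteria. By Theorem 3.2, the graph can be simulated from $\mathcal S$ with vanishing error. This gives ii and necessity in i.

For sufficiency, fix $y>1$. By Lemma 5.1(b), for large $n$ we have $\mathbb P(2M=t)\le C_y\Pi(|X|=t)$ whenever $|t-n\lambda|\le yW$. Theorem 3.1 and Chebyshev's inequality then give, uniformly in $\beta$ and in events $E$,
$$P(E)\le C_y\Pi(E)+C/y^2+o(1).$$
Use (5.7) and integrate over each prior. This shows that a test with vanishing errors in $\mathcal S$ also has vanishing errors when applied to $d$. ∎

## Appendix A. Proofs of Lemma 5.3 and Proposition 5.4

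Fix $i$, and abbreviate $\mu=\mu_i$ and $v=v_i$. We call $(Y_{ik})_k$ the $i$th row. Define
$$h=\sum_kY_{ik}w_k,\qquad g=\sum_kY_{ik}p_{ik}\le w_ih,\qquad\rho=1+\frac{d_i}\mu,\qquad\sigma=1+\frac h{\varepsilon\lambda}.$$
Lemma 5.1(a), applied to $d_i$, $h/\varepsilon$ and $g/(\varepsilon w_i)$, gives for each fixed $p$
$$\|\rho\|_p+\|\sigma\|_p\lesssim1,\qquad\|g-\mathbb Eg\|_p\lesssim\varepsilon w_i\sqrt\mu\asymp\eta\mu^{3/2}.\tag{A.1}$$

Let $\Omega=\{h\le W/4\}$. Since $\mathbb Eh\lesssim\varepsilon^2W$ and each summand of $h$ is at most $\varepsilon$, Chernoff's bound gives
$$\mathbb P(\Omega^c)\le e^{-cW/\varepsilon}\le e^{-c\sqrt n}.$$
On $\Omega$ we have $\mu-g\ge\mu/2$, and we define
$$s^*=\frac{d_i-g}{\mu-g}=\frac{\sum_kY_{ik}q_{ik}}{\sum_k(1-Y_{ik})p_{ik}}.$$

### A.1 Proof of Lemma 5.3

Given a neighbourhood of $i$ of size $a-1$, add a non-neighbour $k$ with probability proportional to $p_{ik}$. Summing over the resulting neighbourhoods of size $a$ shows that
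$$s_i(d_i)=\mathbb E[U\mid d_i],\qquad U=\sum_k\frac{Y_{ik}q_{ik}}{\mu-g+p_{ik}}.$$
Since $p_{ik}\gtrsim1/n$, we always have $U\lesssim n^2$.

On $\Omega$, the bound $p_{ik}\lesssim\eta\mu$ gives $|U-s^*|\lesssim\eta\rho$. Also $v=\mu-\mathbb Eg$, so
$$s^*-s_i^0(d_i)=\frac{(d_i-\mu)(g-\mathbb Eg)}{(\mu-g)v}.$$
By (A.1) and Hölder's inequality, $\|(s^*-s_i^0(d_i))\mathbf 1_\Omega\|_4\lesssim\eta$. The contribution of $\Omega^c$ is negligible, because $\eta\ge1/n$. Hence $\|U-s_i^0(d_i)\|_4\lesssim\eta$, and Jensen's inequality proves the lemma. ∎

We have also shown that
$$\|(s^*-s_i(d_i))\mathbf 1_\Omega\|_4\lesssim\eta.\tag{A.2}$$

### A.2 The switching identity

We move one end of an edge from a vertex $j$ to $i$, as Liebenau and Wormald (2024) do. We weight the move so that its leading fluctuation depends only on $d_i$, and then average over $j$ within one graph.

Fix $j\in L\setminus\{i\}$. Partition $[n]\setminus\{i,j\}$ into the set $I$ of neighbours of $i$ and the set $J$ of non-neighbours. Put
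$$a_k=\frac{q_{ik}}{q_{jk}},\qquad D=\sum_{k\in J}a_kY_{jk},\qquad\gamma=\frac{w_j}{w_i\mu_j}\asymp\frac1\mu.$$
Then $a_k\in[1/2,2]$ and $|a_k-1|\lesssim w_iw_k$. Also $w_j\asymp\bar w$ and $\mu_j\asymp\lambda$.

Take a graph $G'$ with degrees $x+\mathbf e_j$ and $D(G')>0$. Choose a neighbour $k\in J$ of $j$ with probability $a_k/D(G')$, and replace the edge $jk$ by $ik$. The new graph $G$ has degrees $x+\mathbf e_i$, and
$$\mathbb P(G')=\frac{w_j}{w_i}\mathbb P(G),\qquad D(G')=D(G)+a_k.$$
Summing over the pairs $(G,k)$ gives
$$\frac{(x_j+1)P(x+\mathbf e_j)}{\mu_j}=\mathbb E[\psi_j;\,d=x+\mathbf e_i]+\frac{\mathbb E[d_j;\,d=x+\mathbf e_j,\,D=0]}{\mu_j},\tag{A.3}$$
where
$$\psi_j=\gamma(d_j+1)\sum_{k\in I}\frac{a_k(1-Y_{jk})}{D+a_k}.$$
For $j=i$, the identity holds with $\psi_i=d_i/\mu$ and no last term. Define $T_i$ as the average of $\psi_j$ over $j\in L$, and $R_i(x)$ as the average of the last terms. This gives (5.3).

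From now on, $\mathbb E'$ and $\operatorname{Var}'$ are conditional on the $i$th row, and we work on $\Omega$. The choice of $a_k$ gives $a_kp_{jk}=(w_j/w_i)p_{ik}$. Therefore
$$\bar D:=\mathbb E'D=\frac{w_j}{w_i}\big(\mu-g-p_{ij}(1-Y_{ij})\big)\asymp\lambda.\tag{A.4}$$
In particular,
$$\mathbb E'[d_j;D=0]=\Big(Y_{ij}+\sum_{k\in I}p_{jk}\Big)\prod_{k\in J}q_{jk}\le(Y_{ij}+w_jh)e^{-c\lambda}.$$
The right side has expectation $O(w_i\bar w\lambda e^{-c\lambda})$. Dividing by $\mu_j$ and adding the contribution of $\Omega^c$ proves the first bound in (5.4).

### A.3 Concentration of $T_i$

Put
$$N=\sum_{k\in I}a_k(1-Y_{jk}),\qquad V=d_j-Y_{ij},\qquad\psi_j^0=\gamma N\,\frac{V+1}{D+1}.$$
By Lemma 5.1(a) and (A.4), the conditional $L^p$ norms of $V+1$ and $(D+1)^{-1}$ are $O(\lambda)$ and $O(1/\lambda)$. Since $\sum_{k\in I}|a_k-1|\lesssim w_ih$,
$$|\psi_j-\psi_j^0|\lesssim\gamma\Big(\frac{Y_{ij}d_i}{D+1}+\frac{(V+1)w_ih}{(D+1)^2}\Big).$$
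It follows that
$$\big(\mathbb E'(\psi_j-\psi_j^0)^2\big)^{1/2}\lesssim\frac{Y_{ij}\rho}\lambda+\frac h{W\lambda}\lesssim\frac{Y_{ij}\rho}\lambda+\eta\sigma.\tag{A.5}$$

Write $V-D=\sum_kc_kY_{jk}$, where $c_k=1$ on $I$ and $c_k=1-a_k$ on $J$. Then
$$\psi_j^0=\gamma N+\gamma\sum_kc_k\frac{Y_{jk}N}{D+1}.\tag{A.6}$$
The quantity $u=\sum_k|c_k|p_{jk}$ satisfies
$$u\lesssim\lambda,\qquad u\lesssim\bar w(h+w_i\lambda)\lesssim\eta\lambda^2\sigma.\tag{A.7}$$

*The conditional mean.* Let
$$\bar N=\mathbb E'N=d_i-g-q_{ij}Y_{ij},\qquad\bar V=\mathbb E'V=\mu_j-p_{ij}.$$
Given the row, $N$ and $D$ are independent. Conditioning also on $Y_{jk}=1$ keeps them independent and changes their means by $O(1)$. By Lemma 5.1(a),
$$\mathbb E'\frac{Y_{jk}N}{D+1}=p_{jk}\big(\bar N+O(1)\big)\big(\bar D^{-1}+O(\lambda^{-2})\big).$$
Insert this in (A.6). Since $\gamma(\lambda+d_i)\lesssim\rho$, we get
$$\mathbb E'\psi_j^0=\gamma\,\frac{\bar N\bar V}{\bar D}+O\Big(\frac{\rho u}{\lambda^2}\Big).$$
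By (A.4), the main term is
$$\frac{d_i-g-q_{ij}Y_{ij}}{\mu-g-p_{ij}(1-Y_{ij})}\Big(1-\frac{p_{ij}}{\mu_j}\Big).$$
Both $p_{ij}/\mu$ and $p_{ij}/\mu_j$ are $O(\eta)$. With (A.7), this yields
$$\mathbb E'\psi_j^0=s^*+O\big(\eta\rho\sigma+Y_{ij}/\lambda\big).\tag{A.8}$$

*The conditional variance.* Let $\nabla_k$ be the change in $\psi_j^0$ when $Y_{jk}$ goes from $0$ to $1$. The Efron–Stein inequality gives $\operatorname{Var}'\psi_j^0\le\sum_kp_{jk}\mathbb E'\nabla_k^2$.

For $k\in I$, we have $|\nabla_k|\lesssim\gamma(V+d_i+1)/(D+1)$. Hence $\mathbb E'\nabla_k^2\lesssim\rho^2/\lambda^2$.

For $k\in J$, put $\tilde V=\sum_l|c_l|Y_{jl}$. From (A.6),
$$|\nabla_k|\lesssim\rho\Big(\frac{|c_k|}{D+1}+\frac{\tilde V}{(D+1)^2}\Big).$$
Both $\tilde V$ and $D$ increase with the $Y_{jl}$, so Harris's inequality gives $\mathbb E'[\tilde V^2(D+1)^{-4}]\lesssim(u+u^2)/\lambda^4$.

Summing over $k$ and using (A.7),
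$$\operatorname{Var}'\psi_j^0\lesssim\rho^2\Big(\frac u{\lambda^2}+\lambda\,\frac{u+u^2}{\lambda^4}\Big)\lesssim\eta\rho^2\sigma.\tag{A.9}$$

*Averaging over $j$.* Given the $i$th row, $\psi_j^0$ depends only on the edges at $j$. A nonempty set of edges lies in the stars of at most two vertices. The Hoeffding decomposition therefore gives
$$\operatorname{Var}'\sum_j\psi_j^0\le2\sum_j\operatorname{Var}'\psi_j^0.$$
By (A.9) and $1/n\le\eta$, the average of the $\psi_j^0$ has conditional variance $O(\eta^2\rho^2\sigma)$.

The terms containing $Y_{ij}$ in (A.5) and (A.8) average to $O(\rho d_i/(n\lambda))=O(\eta\rho^2)$. The index $j=i$, if it belongs to $L$, contributes $O(\rho/n)$. Hence, on $\Omega$,
$$\big(\mathbb E'(T_i-s^*)^2\big)^{1/2}\lesssim\eta\rho^2\sigma.$$

Off $\Omega$, both $T_i$ and $s_i(d_i)$ are $O(n^2)$. Together with (A.1) and (A.2), this shows that $\Xi=(\mathbb E'(T_i-s_i(d_i))^2)^{1/2}$ satisfies $\|\Xi\|_4\lesssim\eta$. Finally,
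$$\mathbb E\,\frac{(T_i-s_i(d_i))^2}{d_i+1}\le\|\Xi\|_4^2\,\|(d_i+1)^{-1}\|_2\lesssim\frac{\eta^2}\mu,$$
which is the second bound in (5.4). ∎
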